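\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\def\La{\Lambda}\def\la{\lambda}\def\si{\sigma}\def\ga{\gamma}
\def\De{\Delta}\def\de{\delta}\def\vep{\varepsilon}
\def\cN{\mathcal N}\def\cU{\mathcal U}\def\cF{\mathcal F}
\def\ind{\operatorname{Ind}}\def\orb{\operatorname{Orb}}\def\Cl{\operatorname{Cl}}

\title{Periodic orbits in Lyapunov stable classes\\ of singular flows: a $C^1$ proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gan, Yang and Zheng proved that, $C^1$ generically and away from homoclinic tangencies, every nontrivial Lyapunov stable chain recurrence class of a vector field contains a periodic orbit. We give a shorter proof. Their approximation by $C^2$ vector fields and Gibbs states is replaced by an observation on stable manifolds and the connecting lemma.
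\end{abstract}

\section{Introduction}

For Morse--Smale flows, and more generally for hyperbolic ones, recurrence is organized by singularities and periodic orbits. Palis' conjectures ask how much of this picture survives for typical systems, and single out homoclinic tangencies as a main source of wild behavior. For flows there is a further difficulty: as in the Lorenz attractor, regular recurrent orbits may accumulate on singularities.

Let $X$ be a $C^1$ vector field on a closed manifold $M$ of dimension $d$, with flow $\phi_t$ and tangent flow $\Phi_t$. It is \emph{away from homoclinic tangencies} if no $C^1$ nearby vector field has a hyperbolic periodic orbit whose stable and unstable manifolds meet non-transversely. A chain recurrence class is \emph{nontrivial} if it is neither a singularity nor a periodic orbit. It is \emph{Lyapunov stable} if it has arbitrarily small forward invariant neighborhoods. The \emph{index} of a hyperbolic singularity $\si$ is $\dim W^s(\si)$, and that of a hyperbolic periodic orbit $\ga$ is $\dim W^s(\ga)-1$.

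\begin{TheoremA}[Gan--Yang--Zheng \cite{GYZ}]
For a $C^1$ generic vector field away from homoclinic tangencies, every nontrivial Lyapunov stable chain recurrence class contains a periodic orbit and is its homoclinic class.
\end{TheoremA}

For diffeomorphisms this is due to J.~Yang \cite{Ya}, with another proof by Potrie \cite{Po}. Three-dimensional flows were treated by Gan and D.~Yang \cite{GY}, and sectional hyperbolic classes by Pacifico, F.~Yang and J.~Yang \cite{PYY}.

The heart of \cite{GYZ} is the case of a class containing a singularity with $\dim W^u(\si)\ge2$. That proof uses $C^2$ approximations, a semicontinuity theorem for physical-like measures, Pesin's entropy formula, the Ledrappier--Young theorem, and a study of hyperbolic times near $\si$. The proof below needs none of these. It also dispenses with central models and with Liao's selecting and shadowing lemmas.

No result of \cite{GYZ} is used. We quote general $C^1$ tools, stated in Section~\ref{s.pre} and Theorem~\ref{t.wen}, and one result specific to the problem. When $\dim W^u(\si)=1$, we prove partial hyperbolicity and then apply the theorem of Gan, Xi, Yang and Zheng \cite{GXYZ}, stated as Theorem~\ref{t.gxyz}. It is quoted at the same point in \cite{GYZ}, and we do not reprove it. It plays no part in the other cases.

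\section{Discussion of the proof}

Suppose that the class $\La$ has no periodic orbit and contains a singularity $\si$ of index $k\le d-2$. As in \cite{GYZ}, the contradiction comes from periodic orbits $\ga_n$ of index at least $k$ converging to \emph{all} of $\La$. They give $\La$ a dominated splitting which the mechanism of Li--Gan--Wen \cite{LGW} forbids. The difficulty is to show that the limit is the whole class. Our argument has three parts.

\begin{itemize}
\item The new step is Lemma~\ref{l.key}. If the orbits $\ga_n$ approach $\si$, their strong stable leaves accumulate on an open piece of $W^s(\si)$. Generically the orbit of this piece accumulates on all of $\La$, and hence so do the manifolds $W^s(\ga_n)$. If the orbits $\ga_n$ themselves missed a point of $\La$, we could connect $W^u(\si)$ to $W^s(\ga_n)$ there without disturbing $\ga_n$.
\item Such orbits $\ga_n$ exist by a volume count, in the spirit of \cite{CCE,PYY}, and a closing argument related to those of \cite{Ya,CSY}.
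\item Partial hyperbolicity is proved first, from a single sequence of periodic orbits. The Pliss-type argument follows \cite{Li,Ya} and the intersection lemma of \cite{GYZ}; see \cite{WY} for related results on robustly transitive sets. The non-singular case then reduces to a dichotomy for central curves, an elementary form of the ideas of \cite{BGW,Cr10}.
\end{itemize}

Section~\ref{s.away} establishes the structure of $\La$, and Section~\ref{s.nonsing} treats non-singular classes. Section~\ref{s.red} reduces Theorem~A to the main proposition, which is proved in Section~\ref{s.main}.

\section{Preliminaries on $C^1$ flows}\label{s.pre}

\subsection{Linear flows}

Let $\beta:G^1\to M$ be the bundle of tangent lines, on which $\Phi_t$ acts. We identify a regular point $x$ with the line $\langle X(x)\rangle$. For $A\subset M$, let $B(A)$ be the closure in $G^1$ of the set of regular points of $A$. Following \cite{Li,LGW}, let $\psi_t$ be the flow induced by $\Phi_t$ on the spaces $\cN_L=T_{\beta(L)}M/L$, and put $\psi^*_t=\psi_t/\|\Phi_t|_L\|$.

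An invariant splitting $\cN=E\oplus G$ over a compact invariant subset of $G^1$ is \emph{dominated, of index $\dim E$}, if for some $C,\kappa>0$
\[\|\psi_t|_{E(L)}\|\,\|\psi_{-t}|_{G(\Phi_tL)}\|\le Ce^{-\kappa t}\qquad(t\ge0).\]
One summand may be trivial. Such a splitting is continuous, is determined by its index, and extends to nearby invariant sets.

For an invariant probability $\nu$ on $G^1$, let $\chi_1(\nu)\le\dots\le\chi_{d-1}(\nu)$ be the integrated Lyapunov exponents of $\psi_t$, and let $s(\nu)$ be the number of negative ones. Call $\nu$ \emph{regular} if it is carried by regular points. Then $\int\log\|\Phi_t|_L\|\,d\nu=0$, since the integrand is the bounded coboundary $\log|X\circ\phi_t|-\log|X|$.

At a singularity $\si$, let $\la_1\le\dots\le\la_d$ be the real parts of the eigenvalues of $DX(\si)$. The adjoint of $\psi_t|_{\cN_L}$ is the restriction of the adjoint of $\Phi_t$ to a hyperplane. By interlacing, for $L\subset T_\si M$ the $j$-th smallest singular value $a_j(t)$ of $\psi_t|_{\cN_L}$ satisfies
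\begin{equation}\label{e.inter}
\la_j-o(1)\le\tfrac1t\log a_j(t)\le\la_{j+1}+o(1)\qquad(t\to+\infty).
\end{equation}

\subsection{Hyperbolic points and invariant manifolds}

Fix a dominated splitting $E\oplus G$ and $T>0$, and put $f=\log\|\psi^*_T|_E\|$. A line $L$ is \emph{contracting} if
\[\sum_{i=0}^{j-1}f(\Phi_{iT}L)\le-j\qquad\text{for all }j\ge1.\]
It is \emph{expanding} if the same holds for $G$ and $-X$. The set $H$ of contracting lines is closed. For an invariant probability $\nu$, the maximal ergodic theorem gives $\int_{H^c}(f+1)\,d\nu\ge0$. This yields Pliss' estimate
\begin{equation}\label{e.pliss}
\int f\,d\nu\le-2\quad\Longrightarrow\quad\nu(H)\ge1/\max|f+1|.
\end{equation}
If $\nu$ is a weak* limit of regular measures and $\chi_{\dim E}(\nu)<0$, then $\int f\,d\nu<-2$ for all large $T$, by the subadditive ergodic theorem.

Let $N_x$ denote the local normal section at a regular point $x$.

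\begin{Lemma}[{\cite{Li}, \cite[Lemmas 2.14 and 2.18]{GY}}]\label{l.disc}
Let $K\subset M$ be compact and invariant, with $E\oplus G$ dominated over $B(K)$, and let $T>0$. There are $\de>0$ and a continuous family of $C^1$ discs in $N_x$, for regular $x\in K$, of radius $\de|X(x)|$ and tangent to $E(x)$ at their center $x$, with the following property. If $x$ is contracting, the forward orbit of each point of its disc is asymptotic, after reparametrization, to that of $x$.
\end{Lemma}

We call this the \emph{stable disc} of $x$. In the same way an expanding point has an \emph{unstable disc} tangent to $G$.

\subsection{Perturbation lemmas}

\begin{Lemma}[Connecting lemma \cite{Ha,WX,W02a}]\label{l.conn}
Let $z$ be neither singular nor periodic, and let $\cU$ be a neighborhood of $X$. There are $\rho,T>1$, $\de_0>0$ and a neighborhood $\cU_1$ of $X$ such that the following holds for $X_1\in\cU_1$ and $0<\de<\de_0$. Let $x,y$ lie outside the \emph{tube} $\bigcup_{0\le t\le T}B(\phi^{X_1}_t(z),\de)$. Suppose that the forward $X_1$-orbit of $x$ and the backward $X_1$-orbit of $y$ meet the \emph{core} $B(z,\de/\rho)$. Then $y$ is on the forward orbit of $x$ for some $Y\in\cU$ equal to $X_1$ outside the tube.
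\end{Lemma}

Reversing time, one can use a \emph{backward} tube at $z$ instead of this forward one.

\begin{Lemma}[Ergodic closing lemma \cite{Ma,W96}]\label{l.ecl}
If $\mu$ is ergodic and not carried by a singularity, there are $X_n\to X$ with periodic orbits that converge to the support of $\mu$ and whose measures converge to $\mu$.
\end{Lemma}

We also use two elementary perturbations.
\begin{itemize}
\item[(P1)] Let an embedded orbit arc of $Y$ run from $u$ to $v$, and let $u_m\to u$, $v_m\to v$. For any neighborhood $W$ of an interior point of the arc, there are $Y_m\to Y$, equal to $Y$ outside $W$, with orbit arcs from $u_m$ to $v_m$ converging to the given arc. (Interpolate between two orbits in $W$.)
\item[(P2)] A perturbation of $C^1$ size $O(\vep)$ that vanishes on a periodic orbit $\ga$ can multiply $\psi_t$ along $\ga$ by $e^{-\vep t}$. (Add $-\frac\vep2\nabla d(\cdot,\ga)^2$, cut off in a thin tube.)
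\end{itemize}

\subsection{Generic properties}

The local manifolds $W^{s}_{loc}(\si)$ and $W^u_{loc}(\si)$ consist of the points whose forward, respectively backward, orbit stays in a small open ball around $\si$ in adapted coordinates. The same ball is used for nearby vector fields. A generic $X$ has the following properties.
\begin{itemize}
\item[(G1)] $X$ is Kupka--Smale, and $\la_i+\la_j\ne0$ at every singularity.
\item[(G2)] Every compact chain transitive set other than a singularity is a Hausdorff limit of periodic orbits. A chain recurrence class containing a periodic orbit is its homoclinic class. See \cite{Cr06,BC}, and \cite{GY} for flows.
\item[(G3)] For each $i$, $X$ is a continuity point of the map sending $Y$ to the closure of the set of pairs $(\ga,\nu_\ga)$. Here $\ga\subset G^1$ is a hyperbolic periodic orbit of $Y$ of index at least $i$, and $\nu_\ga$ is its invariant probability.
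\item[(G4)] For each singularity $\si$ and each $O$ in a countable basis of $M$ that includes $M$, $X$ is a continuity point of
\[Y\mapsto B_Y\big(\orb_Y(W^s_{loc}(\si_Y)\cap O)\big),\]
and likewise for $W^u_{loc}$.
\item[(G5)] For each singularity $\si$, $X$ is not on the boundary of the open set of those $Y$ for which $W^u(\si_Y)$ has a transverse intersection with the stable manifold of some hyperbolic periodic orbit.
\end{itemize}
Properties (G3) and (G4) are generic because these compact-set-valued maps are lower semicontinuous; compare \cite{CMP,W04}.

\section{Aperiodic classes away from homoclinic tangencies}\label{s.away}

From now on $X$ satisfies (G1)--(G5) and is away from homoclinic tangencies, and \emph{$\La$ is a nontrivial Lyapunov stable class without periodic orbits}. We seek a contradiction. Three facts are immediate.
\begin{itemize}
\item[(L1)] If $d(y_n,\La)\to0$ and $t_n\ge0$, every limit point of $\phi_{t_n}(y_n)$ is in $\La$. In particular $\La$ contains the unstable manifolds of its singularities, the unstable discs of its expanding points, and every Hausdorff limit of periodic orbits of $X$ that meets it.
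\item[(L2)] $\La$ is disjoint from the stable manifold of every periodic orbit.
\item[(L3)] A forward invariant open neighborhood of $\La$ stays forward invariant under perturbations compactly supported in it.
\end{itemize}
If a Hausdorff limit of periodic orbits, such as $\La$, contains a singularity $\si$, then $\si$ is a saddle and the limit meets $W^s_{loc}(\si)\setminus\{\si\}$. To see this, take a limit of points at which the orbits enter a small ball around $\si$.

\subsection{Limits of periodic orbits}

\begin{Theorem}[{Wen \cite{W02b,W04}; for flows \cite[Lemma 2.9]{GY}}]\label{t.wen}
There are $C,\eta,T>0$ such that every periodic orbit of period $\tau\ge T$ of a vector field near $X$ has a splitting $\cN=G^s\oplus G^c\oplus G^u$, dominated with uniform constants, with $\dim G^c\le1$. For each point $x$ of the orbit and each partition $0=t_0<\dots<t_l=\tau$ with steps at least $T$,
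\[\prod_i\|\psi_{t_{i+1}-t_i}|_{G^s(\phi_{t_i}x)}\|\le Ce^{-\eta\tau},\qquad
\prod_i\|\psi_{t_i-t_{i+1}}|_{G^u(\phi_{t_{i+1}}x)}\|\le Ce^{-\eta\tau}.\]
\end{Theorem}

A \emph{periodic limit} is a limit $(\De,\nu)$ of pairs $(\ga_n,\nu_{\ga_n})$, where $\ga_n\subset G^1$ is a periodic orbit of $X_n$, $X_n\to X$, and $\beta(\De)\subset\La$. The periods tend to infinity, because $\La$ has no periodic orbit and its singularities are hyperbolic. By (P2) and (G3), every periodic limit is also a limit of periodic orbits of $X$ itself. If $\beta(\De)=\La$, then $\De\supset B(\La)$.

\begin{Lemma}\label{l.limit}
Let $(\De,\nu)$ be a periodic limit.
\begin{enumerate}
\item At most one $\chi_i(\nu)$ vanishes. The set $\De$ has a dominated splitting of index $s(\nu)$, and one of index $i$ if $\chi_i(\nu)=0$.
\item $(\De,\nu)$ is a limit of periodic orbits of $X$ of index at least $i$ if and only if $\chi_i(\nu)\le0$.
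\item $s(\nu)\le d-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along a subsequence, the splittings of Theorem~\ref{t.wen} converge to a dominated splitting over $\De$. Take logarithms in the two inequalities and average over $x$. In the limit, the integrated exponents of $\nu$ are at most $-\eta$ on $G^s$ and at least $\eta$ on $G^u$. This gives (1).

If $G^c\ne0$, the exponent of $\ga_n$ on $G^c$ converges to that of $\nu$. Hence $\chi_i(\nu)\le0$ exactly when the $i$-th exponents of the $\ga_n$ have nonpositive upper limit. Now (P2) and (G3) give (2).

The proof of (3) goes back to Liao \cite{Li}. Suppose $\chi_{d-1}(\nu)<0$, take $E=\cN$ and $T$ large, and let the $\ga_n$ be orbits of $X$. By \eqref{e.pliss}, the contracting points of $\ga_n$ have measure bounded away from zero. Their accumulation set therefore has positive $\nu$-measure and contains a recurrent line $L$. Along a subsequence, $L$ is the limit of contracting points $x_n\in\ga_n$.

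Since $X$ is Lipschitz, Lemma~\ref{l.disc} gives $\de'>0$ such that $B(x_n,\de'|X(x_n)|)\subset W^s(\ga_n)$. By (L2),
\[d(x_n,\La)\ge\de'|X(x_n)|.\]
So $\beta(L)$ is a singularity $\si$. Being recurrent, $L$ lies in $E^s(\si)$ or in $E^u(\si)$. In the first case $\psi_t^*$ expands the image of $E^u(\si)$ in $\cN_L$, although $L$ is contracting. In the second case $d(x_n,W^u_{loc}(\si))=o(|X(x_n)|)$, which contradicts the last inequality.
\end{proof}

\subsection{Invariant manifolds and homoclinic loops}

\begin{Lemma}\label{l.dense}
Let $\si\in\La$ be a singularity, $p\in\La\cap W^s_{loc}(\si)\setminus\{\si\}$, and $V$ a neighborhood of $p$ in $W^s_{loc}(\si)$. Then $\La\subset\Cl(\orb(V))$. The same holds for $W^u_{loc}(\si)$. Moreover, some orbit in $W^u(\si)$ is dense in $\La$.
\end{Lemma}

\begin{proof}
We may assume $V=W^s_{loc}(\si)\cap O$ with $O$ as in (G4). Let $x\in\La\setminus\Cl(\orb(p))$. Take a backward tube at $\phi_{-1}(p)$ whose closure misses $x$ and $\Cl(\orb^+(p))$. By (G2), there are periodic points $x'$ arbitrarily near $x$ whose orbits meet the core. Connect $x'$ to $p$. For the new vector field, which is as close to $X$ as we wish, $x'$ lies in the orbit of $W^s_{loc}(\si)\cap O$. By (G4), $x\in\Cl(\orb(V))$.

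The unstable case is symmetric. Since $W^u(\si)\subset\La$, it shows that the points whose orbit visits a given open set meeting $\La$ are open and dense in $W^u_{loc}(\si)$. Baire's theorem gives the last assertion.
\end{proof}

\begin{Lemma}\label{l.loop}
Let $\si\in\La$ be a singularity and $p\in\La\cap W^s_{loc}(\si)\setminus\{\si\}$. There are $Y_n\to X$, each equal to $X$ near $\Cl(\orb^+(p))$, for which the orbit $\Gamma_n$ of $p$ is homoclinic to $\si$ and $\Cl(\Gamma_n)\to\La$. Consequently there is a periodic limit $(\De_\si,\nu_\si)$ with $\beta(\De_\si)=\La$ and $\beta_*\nu_\si=\de_\si$.
\end{Lemma}

\begin{proof}
Let $q\in W^u(\si)$ have a dense orbit in $\La$. By (G1), $q\notin W^s(\si)$, so $\orb(p)\subset\omega(q)$. Replace $q$ by a forward iterate so that $\orb^-(q)$ is $1/n$-dense in $\La$. Take a backward tube at $\phi_{-1}(p)$ whose closure misses $\Cl(\orb^-(q)\cup\orb^+(p))$, and connect $q$ to $p$. By (L3), the resulting loop stays $1/n$-close to $\La$ if the tube is thin.

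By the inclination lemma, $Y_n$ has orbit segments that follow the end of $\Gamma_n$, pass arbitrarily near $\si$, and then follow the beginning of $\Gamma_n$. Close them by (P1). The periodic orbits obtained converge to $\Cl(\Gamma_n)$, whose only invariant probability is $\de_\si$. A diagonal subsequence gives $(\De_\si,\nu_\si)$.
\end{proof}

\subsection{The singularities}

The next proposition is the obstruction of \cite{LGW}. The idea that a generic class contains the forbidden directions comes from a lemma of Zheng quoted in \cite{GYZ}.

\begin{Proposition}\label{p.obst}
Suppose $B(\La)$ has a dominated splitting $E\oplus G$ of index $i$, with $1\le i\le d-2$. Let $\si\in\La$ be a singularity of index $k$. Then $\la_i<\la_k$; in particular $i<k$. Moreover, the strong stable manifold of $\si$ for the exponents $\le\la_i$ meets $\La$ only at $\si$.
\end{Proposition}

\begin{proof}
Let $E'\subset T_\si M$ correspond to the exponents $\le\min(\la_i,\la_k)$, and let $W'$ be the strong stable manifold tangent to it. Let $E''$ correspond to $\la_d$. Since $\La\cap W^s(\si)\ne\{\si\}$, it suffices to prove $\La\cap W'=\{\si\}$. Suppose instead that $p\in\La\cap W'\setminus\{\si\}$. We may take $p$ close to $\si$ in $W'$, and we use a chart centered at $\si$.

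Put $x_m=\phi_m(p)$. Iterate a small disc through $p$ parallel to $E''$. By the graph transform, its $m$-th image contains a disc $D_m$ of fixed radius around $x_m$ which is contracted by the backward flow up to time $m$. The discs $D_m$ converge in $C^1$ to the local strong unstable manifold tangent to $E''$. Choose $y_m\in D_m$ with $|y_m-x_m|=|x_m|$. Along a subsequence,
\[X(y_m)/|x_m|\to a+b,\qquad 0\ne a\in E',\quad0\ne b\in E''.\]
The points $p_m=\phi_{-m}(y_m)$ tend to $p$, and the segment $\phi_{[0,m]}(p_m)$ stays within $O(|x_m|)$ of $\orb^+(p)$.

For each $n$ take $m$ large, and use (P1) to divert the loop $\Gamma_n$ of Lemma~\ref{l.loop} through $p_m$. We obtain vector fields tending to $X$ that equal $X$ along this segment and for which $y_m\in W^u(\si)$. By (G4), the line $L=\langle a+b\rangle$ belongs to $B(W^u(\si))\subset B(\La)$.

Let $w\ne0$ be the class of $a$ in $\cN_L$. It is also the class of $-b$, so
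\[|\psi_tw|\le e^{(\la_i+o(1))t},\qquad|\psi_{-t}w|\le e^{(-\la_d+o(1))t}\qquad(t\to+\infty).\]
If $w\notin E(L)$, domination and \eqref{e.inter} give
\[|\psi_tw|\ge ce^{\kappa t}\|\psi_t|_{E(L)}\|\ge e^{(\kappa+\la_i-o(1))t}\]
for some $c>0$. If $w\notin G(L)$, they give
\[|\psi_{-t}w|\ge ce^{\kappa t}\|\psi_{-t}|_{G(L)}\|\ge e^{(\kappa-\la_d-o(1))t}.\]
Both are impossible, so $w\in E(L)\cap G(L)=\{0\}$, a contradiction.
\end{proof}

\begin{Proposition}\label{p.sing}
All singularities $\si\in\La$ have the same index $k$, and they satisfy $s(\nu_\si)=k-1$ and $\la_k+\dots+\la_d>0$. If $k\ge2$, then $\la_{k-1}<\la_k$, and the $(k-1)$-dimensional strong stable manifold $W^{ss}(\si)$ meets $\La$ only at $\si$.
\end{Proposition}

\begin{proof}
Let $k=\ind(\si)$, $s=s(\nu_\si)$ and $\chi_j=\chi_j(\nu_\si)$. By \eqref{e.inter}, $\la_j\le\chi_j\le\la_{j+1}$, so $s\ge k-1$. By Lemma~\ref{l.limit}, $s\le d-2$ and $B(\La)$ has a dominated splitting of index $s$. Proposition~\ref{p.obst} gives $s<\ind(\si')$ for every singularity $\si'\in\La$; this is trivial if $s=0$. Hence $s=k-1$ and $k\le\ind(\si')$. By symmetry the indices agree. The last assertion is Proposition~\ref{p.obst} with $i=k-1$.

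Since $\int\log\|\Phi_1|_L\|\,d\nu_\si=0$, taking determinants gives $\sum\chi_j=\sum\la_j$. Therefore
\[\la_k+\dots+\la_d\ge\chi_k+\dots+\chi_{d-1}\ge0.\]
The left side is nonzero by Lemma~\ref{l.limit}(1) if $k\le d-2$, and by (G1) if $k=d-1$.
\end{proof}

\subsection{Partial hyperbolicity}

Fix a periodic limit $(\De_0,\nu_0)$ with $\beta(\De_0)=\La$. We take $(\De_\si,\nu_\si)$ if $\La$ contains a singularity $\si$, and any one given by (G2) otherwise. Put $s=s(\nu_0)$, and let $E\oplus G$ be the dominated splitting of index $s$ over $\De_0$.

\begin{Proposition}\label{p.ph}
The tangent flow has a dominated splitting $T_\La M=E^{ss}\oplus F$ with $E^{ss}$ uniformly contracted, $\dim E^{ss}=s$ and $X\in F$. The two bundles project to $E$ and $G$.
\end{Proposition}

\begin{proof}
Assume $s\ge1$, the other case being trivial. Let $\ga_n$ be periodic orbits of $X$ converging to $(\De_0,\nu_0)$, and extend $E\oplus G$ to them.

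\emph{Lines at singularities.} At a singularity $\si\in\La$ write $T_\si M=E^{ss}(\si)\oplus F(\si)$, where $E^{ss}(\si)$ corresponds to $\la_1,\dots,\la_s$. We claim that each $L\in\De_0$ based at $\si$ lies in $F(\si)$. Otherwise backward iteration gives a line of $\De_0$ in $E^{ss}(\si)$. Then points of $\ga_n$ tend to $\si$ inside a thin cone around $E^{ss}(\si)$. Their backward orbits stay in this cone until they leave a fixed small ball. A limit of the exit points has its forward orbit in the cone, so it lies in $\La\cap W^{ss}(\si)\setminus\{\si\}$. This contradicts Proposition~\ref{p.sing}.

By uniqueness of dominated splittings, $E(L)$ and $G(L)$ are the images of $E^{ss}(\si)$ and $F(\si)$. We can thus fix $T$ so large that $f=\log\|\psi^*_T|_E\|$ is less than $-1$ on these lines, $\int f\,d\nu_0<-2$, and
\begin{equation}\label{e.dom}
f(\Phi_{-T}L)+\log\|\psi^*_{-T}|_{G(L)}\|\le-2\qquad\text{for all }L.
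\end{equation}

\emph{Bounded gaps.} By \eqref{e.pliss}, $\ga_n$ has contracting points for large $n$. We claim that for some $l$ and all large $n$, each contracting $x\in\ga_n$ has a contracting point among $\phi_{-T}(x),\dots,\phi_{-lT}(x)$. Otherwise, along a subsequence, there are contracting $x_n\in\ga_n$ and $l_n\to\infty$ such that $\phi_{-jT}(x_n)$ is not contracting for $1\le j\le l_n$. Then
\[\sum_{i=1}^jf(\phi_{-iT}(x_n))>-j\qquad(1\le j\le l_n),\]
because the first $j$ violating this would make $\phi_{-jT}(x_n)$ contracting. A limit $L\in\De_0$ of the $x_n$ satisfies $f(\Phi_{-T}L)\ge-1$, so it is a regular point $x\in\La$. By \eqref{e.dom}, $x$ is expanding. Its unstable disc lies in $\La$ and, after sliding along the flow, meets the stable disc of $x_n$ for large $n$. This contradicts (L2).

So every point of $\ga_n$ comes at most time $lT$ after a contracting point. Passing to the limit, $\|\psi_t^*|_E\|\le Ce^{-t/T}$ on $\De_0$.

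\emph{The tangent flow.} Let $F(L)\subset T_{\beta(L)}M$ be the preimage of $G(L)$. It depends only on $\beta(L)$, so $F$ is a continuous invariant bundle over $\La$, and $TM/F$ is identified with $E$. For an ergodic measure on $\De_0$, the exponents on $E$ are smaller than those on $G$ and, by the last estimate, than the exponent on $L$. They are therefore smaller than all exponents on $F$. They are also negative: for a regular measure the exponent on $L$ is zero, and at a singularity they are $\la_1,\dots,\la_s$. As this holds for all ergodic measures, $TM/F$ is uniformly contracted and uniformly dominated by $F$. The linear graph transform gives the invariant complement $E^{ss}$.
\end{proof}

This splitting extends to the maximal invariant set of a neighborhood of $\La$. There it yields a continuous family of strong stable discs $W^{ss}_{loc}$ of uniform size \cite{HPS}. By (G2) and (L2):
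\begin{equation}\label{e.miss}
\text{for $x\in\La$, the disc $W^{ss}_{loc}(x)$ is a $C^1$ limit of discs disjoint from $\La$.}
\end{equation}

\begin{Lemma}\label{l.nonpos}
Every regular invariant probability $\mu$ on $\La$ satisfies $\chi_{s+1}(\mu)\le0$.
\end{Lemma}

\begin{proof}
Otherwise \eqref{e.pliss}, applied to $G$ and $-X$, gives a regular expanding point $x\in\La$. Flowing its unstable disc for a short time produces a disc in $\La$ tangent to $F(x)$ at $x$. This contradicts \eqref{e.miss}.
\end{proof}

\section{Non-singular classes}\label{s.nonsing}

We need a \emph{crossing principle} in $\mathbb R^a\times\mathbb R\times\mathbb R^b$. Let $c$ be an arc tangent to a thin cone around the middle factor. Let $D_t$ be a continuous family of $a$-discs of fixed size, centered at $c(t)$ and tangent to a thin cone around $\mathbb R^a$. Then $\bigcup D_t$ meets every $b$-disc of fixed size, tangent to a thin cone around $\mathbb R^b$, whose center $z$ is close enough to the midpoint $c(0)$. Indeed, writing all these objects as graphs, an intersection is a solution of $\xi=e(\xi)$ with $e$ continuous and $|e(\xi)|\le|\xi|/2+|z-c(0)|$. Brouwer's theorem provides one.

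\begin{Proposition}\label{p.nonsing}
$\La$ contains a singularity.
\end{Proposition}

\begin{proof}
Suppose not. Since $\chi_{s+1}(\nu_0)\ge0$, Lemma~\ref{l.nonpos} gives an ergodic component $\mu$ of $\nu_0$ with $\chi_{s+1}(\mu)=0$. By Lemmas~\ref{l.ecl} and~\ref{l.limit}, its support $K$ is the limit of periodic orbits $\ga_n$ of $X$ and has a dominated splitting $E\oplus G^c\oplus G^u$, with $\dim G^c=1$ and positive exponents of $\mu$ on $G^u$. By \eqref{e.pliss}, some $x\in K$ has an unstable disc $D^u\subset\La$ tangent to $G^u$. Choose $x_n\in\ga_n$ tending to $x$.

Fix $T$ such that $\|\psi_T|_E\|$ and the two domination ratios at time $T$ are less than $1/2$. Choose $T_n\to T$ such that the period of $\ga_n$ is a multiple of $T_n$. Let $g$ be the homeomorphism of $K\cup\bigcup\ga_n$ equal to $\phi_T$ on $K$ and to $\phi_{T_n}$ on $\ga_n$. Let $P:N_y\to N_{g(y)}$ be the holonomy of the flow.

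Discard finitely many $n$, extend each $P$ to a map $C^1$ close to its derivative at $y$, and apply the graph transform, as in \cite{HPS} and \cite[Section 3]{BW}. Near $y$ in each $N_y$ we obtain a curve $W^c(y)$ through $y$ and two continuous foliations $\cF^s,\cF^u$ with $C^1$ leaves. They are locally $P$-invariant, depend continuously on $y$, and are tangent to cones around $G^c$, $E$ and $G^u$ which are as thin as we wish. Write $W^c_r(y)$ for the closed arc of radius $r$. Fix $\de$ so small that within distance $2\de$ of $y$ the rates of $P^{\pm1}$ along these cones obey the bounds of the linear maps at $y$, up to a factor $1.1$.

\emph{Case 1: for some $\vep>0$ and infinitely many $n$, $P^j(W^c_\vep(x_n))\subset W^c_\de(g^jx_n)$ for all $j\ge0$.} The second return map to $W^c(x_n)$ is increasing. So each point of $W^c_\vep(x_n)$ converges under this map to a fixed point, and lies in the stable manifold of a periodic orbit. The same is true of a disc of uniform size in its $\cF^s$-leaf, since these leaves are contracted. By the crossing principle, for large $n$ one of these discs meets $D^u$, slid along the flow into $N_{x_n}$. This contradicts (L2).

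\emph{Case 2: otherwise.} Along a subsequence there are arcs $J_n\subset W^c(x_n)$ starting at $x_n$, with lengths tending to $0$, and times $j_n\to\infty$, such that $P^j(J_n)$ has length at most $\de$ for $j\le j_n$, with equality at $j_n$. A limit of the arcs $P^{j_n}(J_n)$ is an arc $J\subset W^c_\de(y)$ of length $\de$, with $y\in K$. It satisfies $P^{-j}(J)\subset W^c_\de(g^{-j}y)$ for all $j\ge0$, and $J\subset\La$ by (L1).

Comparing the lengths of $J$ and $P^{-j}(J)$ gives $\|\psi_{-jT}|_{G^c(y)}\|\le1.1^j$. By domination,
\[\prod_{i=0}^{j-1}\|\psi_{-T}|_{G^u(g^{-i}y)}\|\le(1.1/2)^j.\]
So $P^{-j}$ contracts $\cF^u$-discs of a uniform size centered on $J$ by a factor at most $(1.1^2/2)^j$. By (L1) these discs lie in $\La$. Apply \eqref{e.miss} at the midpoint of $J$, and slide small pieces of the resulting discs along the flow into $N_y$. They remain disjoint from $\La$, contrary to the crossing principle.
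\end{proof}

\section{A reduction of the main theorem}\label{s.red}

We now know that $\La$ contains singularities, all of index $k=s+1$, and that $\dim F=d-k+1\ge2$.

\begin{Proposition}[Main proposition]\label{p.main}
The case $\dim F\ge3$ is impossible.
\end{Proposition}

The remaining case is covered by the following extension of a three-dimensional result of \cite{GY}.

\begin{Theorem}[{\cite[Theorem 1.5]{GXYZ}}]\label{t.gxyz}
For a $C^1$ generic vector field, let $C$ be a nontrivial chain recurrence class containing a singularity. Suppose $T_CM=E^{ss}\oplus F$ is dominated, with $E^{ss}$ contracted and $\dim F=2$. Suppose each singularity $\si\in C$ is Lorenz-like: its index $k$ exceeds $1$, $\la_{k-1}<\la_k$, $\la_k+\la_{k+1}>0$, and $W^{ss}(\si)\cap C=\{\si\}$. Then $C$ is a homoclinic class.
\end{Theorem}

\begin{proof}[Proof of Theorem A]
If $d\le2$, generic vector fields are Morse--Smale \cite{Pe,Pu} and have no nontrivial class. Let $d\ge3$, let $X$ also satisfy Theorem~\ref{t.gxyz}, and suppose $\La$ has no periodic orbit. By Propositions~\ref{p.nonsing} and~\ref{p.main}, $\La$ is singular and $\dim F=2$, so $k=d-1\ge2$. Propositions~\ref{p.sing} and~\ref{p.ph} give the hypotheses of Theorem~\ref{t.gxyz}, a contradiction. Hence $\La$ contains a periodic orbit, and it is a homoclinic class by (G2).
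\end{proof}

\section{Proof of the main proposition}\label{s.main}

Let $R$ be the intersection of $\La$ with the closure of the union of all periodic orbits of index at least $k$. It is compact and invariant. Lemmas~\ref{l.nonpos} and~\ref{l.limit}(2) show that
\begin{equation}\label{e.R}
\beta(\De)\subset R\quad\text{for every periodic limit $(\De,\nu)$ with $\nu$ regular.}
\end{equation}
We show that $R$ is nonempty, that it contains a singularity, and that the orbits approaching this singularity converge to $\La$.

\subsection{Periodic orbits of large index}

\begin{Lemma}\label{l.vol}
$R\ne\emptyset$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l.ecl} and \eqref{e.R}, it suffices to find a regular ergodic measure on $\La$. Suppose all invariant measures on $\La$ are carried by singularities. Then the flow on $\La$ has zero topological entropy. By Proposition~\ref{p.sing} it expands volume in $F$ uniformly.

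Choose $h=\phi_T$ with $T$ large and a thin cone field around $F$ near $\La$, so that $Dh$ maps the cones strictly into themselves and multiplies $(\dim F)$-dimensional volume in them by at least $4$. Choose $\vep>0$ such that, in exponential charts, $h$ sends chords of length at most $\vep$ lying in the cones to chords in the cones.

As the entropy is zero, for some $m\ge1$ we can cover $\La$ by at most $2^m$ open sets whose images under $h^j$, $0\le j\le m$, have diameter less than $\vep$. Their union contains a small forward invariant neighborhood $U$ of $\La$. Let $D\subset U$ be a disc of dimension $\dim F$ whose tangent vectors and chords lie in the cones.

Split $D$ into at most $2^{mn}$ measurable pieces according to the first $n$ steps of the itinerary under $h^m$. The image of each piece under $h^{mn}$ has diameter at most $\vep$ and all its chords in the cones. It lies on a Lipschitz graph, so its volume is at most a constant $C$. Thus $\operatorname{vol}(D)\le C\,2^{mn}4^{-mn}$ for all $n$, which is absurd.
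\end{proof}

\begin{Lemma}\label{l.reach}
$R$ contains a singularity.
\end{Lemma}

\begin{proof}
Otherwise $R$ has a compact neighborhood $Q$ in $M$ without singularities. The dense orbit of Lemma~\ref{l.dense} accumulates on $R$, and it accumulates on a singularity in both time directions. So it contains segments $I_n\subset Q$, running from $a_n\in\partial Q$ to $b_n\in\partial Q$, whose durations tend to infinity. Assume $I_n\to I$, $a_n\to a$ and $b_n\to b$. Then $a,b\in\La\setminus R$. We claim that
\begin{equation}\label{e.free}
a\ne b,\qquad\phi_{-t}(a)\notin I,\qquad\phi_t(b)\notin I\qquad(t>0).
\end{equation}
Suppose, for instance, that points $c_n\in I_n$ tend to $\phi_{-t}(a)$. Both ends of the orbit segment from $a_n$ to $\phi_t(c_n)$ then tend to $a$. A Hausdorff limit of these segments is a non-singular chain transitive subset of $\La$ containing $a$. By (G2) and \eqref{e.R} it lies in $R$, a contradiction. The other two assertions are proved in the same way.

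By \eqref{e.free}, the backward orbit of $a$ and the forward orbit of $b$ are disjoint. Given a neighborhood $\cU$ of $X$, apply Lemma~\ref{l.conn} to get a backward tube at $\phi_{-1}(a)$ and a neighborhood $\cU_1$. Apply it again, with $\cU_1$ in place of $\cU$, to get a forward tube at $\phi_1(b)$. Take the tubes so thin that their closures are disjoint, miss $I$, and lie in a prescribed forward invariant neighborhood $U$ of $\La$.

By (G2), some periodic orbit meets both cores. Use the forward tube to connect $b$ to a point of this orbit in the other core. Then use the backward tube to connect $b$ to $a$. We obtain $Y\in\cU$, equal to $X$ near $I$, with an orbit arc from $b$ to $a$.

By (P1), applied away from $I$, vector fields tending to $Y$ have arcs of bounded duration from $b_n$ to $a_n$. Together with $I_n$ these form periodic orbits. They lie in $U$ by (L3), and the proportion of time they spend in $Q$ tends to $1$. Let $\cU$ and $U$ shrink. A diagonal subsequence gives a periodic limit $(\De,\nu)$ with $a\in\beta(\De)$ and $\beta_*\nu(Q)=1$. By \eqref{e.R}, $a\in R$, a contradiction.
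\end{proof}

\subsection{From a singularity to the whole class}

\begin{Lemma}\label{l.key}
Let $\ga_n$ be periodic orbits of $X$ of index at least $k$ whose Hausdorff limit $K\subset\La$ contains a singularity $\si$. Then $K=\La$.
\end{Lemma}

\begin{proof}
The set
\[S=\{y\in M:\ d(y,W^s(\ga_n))\to0\}\]
is closed and invariant. Choose $p\in K\cap W^s_{loc}(\si)\setminus\{\si\}$ and $p_n\in\ga_n$ tending to $p$. The discs $W^{ss}_{loc}(p_n)\subset W^s(\ga_n)$ converge to $W^{ss}_{loc}(p)$, which therefore lies in $S$. Near $p$, this disc is contained in $W^s_{loc}(\si)$. It has dimension $k-1$ and is not tangent to $X(p)\in F(p)$. Flowing it for a short time thus fills a neighborhood of $p$ in the $k$-dimensional manifold $W^s_{loc}(\si)$. By Lemma~\ref{l.dense}, $\La\subset S$.

Suppose $K\ne\La$. Since $W^u(\si)$ is dense in $\La$, there is $z\in W^u(\si)\setminus K$. Take a forward tube at $z$ whose closure misses $K$ and the backward orbit of $\phi_{-1}(z)$. For large $n$ this closure misses $\ga_n$, while $W^s(\ga_n)$ meets the core because $z\in S$. Follow an orbit of $W^s(\ga_n)$ from the core to a point $y$ whose forward orbit avoids the tube. Connect $\phi_{-1}(z)$ to $y$.

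For the new vector field, which is as close to $X$ as we wish, $W^u(\si)$ meets $W^s(\ga_n)$. Their dimensions add up to at least $(d-k)+(k+1)=d+1$, so a further small perturbation makes the intersection transverse. By (G5), for $X$ itself $W^u(\si)$ meets the stable manifold of a periodic orbit. This contradicts (L1) and (L2).
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Proposition~\ref{p.main}]
Suppose $\dim F\ge3$, that is, $k\le d-2$. By Lemma~\ref{l.reach} and (L1), there are periodic orbits of index at least $k$ converging to a periodic limit $(\De,\nu)$ such that $\beta(\De)$ contains a singularity. By Lemma~\ref{l.key}, $\beta(\De)=\La$, so $\De\supset B(\La)$.

Lemma~\ref{l.limit} gives $\chi_k(\nu)\le0$. If $\chi_k(\nu)=0$, then $\De$ has a dominated splitting of index $k$. If $\chi_k(\nu)<0$, it has one of index $s(\nu)$, with $k\le s(\nu)\le d-2$. In both cases the index lies between $k$ and $d-2$, which contradicts Proposition~\ref{p.obst}.
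\end{proof}

\end{document}
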